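\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\textbf{Liouville theorems of all orders for $Q$-curvature\\ monotone along rays}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
\[
(-\Delta)^\sigma u=K(x)u^{\frac{n+2\sigma}{n-2\sigma}}\quad\text{in }\R^n,
\]
where $K$ is continuous, nonconstant and nondecreasing along rays. For every real $\sigma\in(0,n/2)$ we prove that there is no positive solution if $K>0$ near infinity. This settles the non-integer orders $\sigma>1$ left open by Xu and Yang. It also allows $K$ to change sign, to be nondifferentiable, and to have no limit at infinity. When $K$ is only nonnegative, the answer depends on a parity: the Liouville property holds for all such $K$ if and only if $\lceil\sigma\rceil$ is odd. The proof compares the Pohozaev integral of the solution with that of a monotone minorant. It uses neither moving spheres nor blow-up analysis.
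\end{abstract}

\section{Introduction}

The problem of prescribing scalar curvature in a conformal class has an analogue at every order, in which the conformal Laplacian is replaced by the operators of Graham--Jenne--Mason--Sparling \cite{GJMS} and Graham--Zworski \cite{GZ}. Let $n\ge2$ and $0<\sigma<n/2$, and put
\[
a=\frac{n-2\sigma}{2},\qquad \tau=\frac{n+2\sigma}{n-2\sigma}.
\]
The metric $u^{2/a}|dx|^2$ on $\R^n$ has $Q$-curvature $K$ of order $2\sigma$ exactly when
\begin{equation}\label{pde}
(-\Delta)^\sigma u=K(x)u^\tau\quad\text{in }\R^n .
\end{equation}
Here $(-\Delta)^\sigma$ is the Fourier multiplier $|\xi|^{2\sigma}$. We work in the same class as Xu--Yang \cite{XY}. A \emph{solution} of \eqref{pde} is a nonnegative function $u\in C(\R^n)$ which lies in
\[
\mathcal L_\sigma(\R^n)=\Big\{u:\int_{\R^n}|u|\,\omega\,dx<\infty\Big\},\qquad \omega(x)=(1+|x|)^{-n-2\sigma},
\]
and satisfies $\int u(-\Delta)^\sigma\varphi=\int Ku^\tau\varphi$ for all $\varphi\in C_c^\infty(\R^n)$. Our standing hypothesis is
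\begin{equation}\tag{H}\label{H}
K\in C(\R^n)\text{ is nonconstant, and }r\mapsto K(r\theta)\text{ is nondecreasing for each }\theta\in\Sp .
\end{equation}

For smooth $K$, the Kazdan--Warner identity $\int (x\cdot\nabla K)u^{\tau+1}=0$ (see \cite{KW} for $\sigma=1$) rules out positive solutions decaying like $|x|^{2\sigma-n}$. The question is whether the obstruction survives when no decay is assumed. For $\sigma=1$ and radial $K$, this was studied by Ding--Ni \cite{DN} and Bianchi \cite{Bi}. Lin \cite{Lin} proved nonexistence for $\sigma=1$ and nonradial $K$ with a finite positive limit at infinity.

For general $\sigma$, the closest result is that of Xu--Yang \cite[Theorems 1.1 and 1.2]{XY}. They prove nonexistence under \eqref{H} when $K\ge0$, $K\in C^1$, and one of the following holds:
\begin{itemize}
\item $K$ is radial;
\item $K$ has a limit in $(0,+\infty]$ at infinity, and $\sigma\in(0,1)\cup\mathbb N$.
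\end{itemize}
The nonradial case with non-integer $\sigma>1$ is left open in \cite[Remark 1.1]{XY}. Our first result contains both of their theorems.

\begin{theorem}\label{main}
Let $0<\sigma<n/2$. Suppose that $K$ satisfies \eqref{H} and is positive outside a compact set. Then \eqref{pde} has no positive solution. If in addition $K\ge0$ or $K\in C^1(\R^n)$, then $u\equiv0$ is the only solution.
\end{theorem}

Under \eqref{H}, the sign hypothesis just says that $K$ is positive somewhere on each ray. Thus $K$ may be negative near the origin, and its radial limits may depend on the direction and be infinite in some directions only.

Next we allow $K$ to vanish along entire rays. Let $\lceil\sigma\rceil$ be the least integer not smaller than $\sigma$.

\begin{theorem}\label{degenerate}
Let $0<\sigma<n/2$. Suppose that $K$ satisfies \eqref{H}, is positive somewhere, and is nonnegative outside a ball $B_{R_0}$. Assume that either
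\begin{enumerate}
\item[(1)] $\lceil\sigma\rceil$ is odd, or
\item[(2)] $\int_{\partial B_{R_0}}K^{-\varepsilon}<\infty$ for some $\varepsilon>0$.
\end{enumerate}
Then the conclusions of Theorem \ref{main} hold.
\end{theorem}

Case (2) includes Theorem \ref{main}, as well as coefficients such as $K=|x_1|^\alpha$ with $\alpha>0$. One might expect that neither (1) nor (2) is needed. This is false, already for $\Delta^2$.

\begin{theorem}\label{example}
Let $0<\sigma<n/2$ with $\lceil\sigma\rceil$ even. There is a nonnegative $K\in C^\infty(\R^n)$ satisfying \eqref{H} for which \eqref{pde} has a smooth positive solution.
\end{theorem}

Consequently, \emph{the Liouville property holds for every $K\ge0$ satisfying \eqref{H} if and only if $\sigma\in(0,1]\cup(2,3]\cup(4,5]\cup\cdots$}. The parity enters only in the passage from \eqref{pde} to the integral equation
\begin{equation}\label{ie}
u(x)=\int_{\R^n}\Phi(x-y)K(y)u^\tau(y)\,dy,\qquad x\in\R^n,
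\end{equation}
where $\Phi(x)=C_{n,\sigma}|x|^{2\sigma-n}$ is the fundamental solution. For \eqref{ie} itself we have the following result.

\begin{theorem}\label{integral}
Let $0<\sigma<n/2$. Suppose that $K$ satisfies \eqref{H} and is nonnegative outside a compact set. If $0\le u\in C(\R^n)$ solves \eqref{ie}, then $K$ is constant on every radial segment on which $u>0$.
\end{theorem}

The proofs in \cite{Lin,XY} first show that $|x|^au$ is monotone along rays. They then identify its limit and evaluate the Pohozaev integral on that limit. When $K$ changes sign and $\sigma>1$, the maximum principle behind the first step is not available. Singular solutions with constant $K$ have recently been classified for integer $\sigma$ by K\"onig \cite{Ko}, and for $\sigma\in(0,1)$ by Jin--Liao--Xiong (see \cite{JLX} and the account in \cite{Ko}). These results do not cover non-integer $\sigma>1$ or direction-dependent limits, and we do not use them.

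Instead, we bound the Pohozaev integral from above without knowing the asymptotics of $u$. We pass to the cylinder, as in \cite{JX}, and split the kernel by a reflection, as in the integral form of moving planes \cite{CLO}. The new step is to replace the nonlinear term by its largest minorant that is symmetric and decreasing about a distant cross-section. Comparing the two Pohozaev integrals gives a hole-filling inequality with ratio $n/(n+2\sigma)<1$. The outcome is a sign condition on a Hamiltonian, in the spirit of Modica's inequality \cite{Mo}.

\begin{remark}
Some sign condition is necessary for every $\sigma$, as is known for $\sigma=1$ from \cite{Ni}. Indeed, $u=2-(1+|x|^2)^{-a}$ solves \eqref{pde} with $K=-c(1+|x|^2)^{-a\tau}u^{-\tau}$ for some $c>0$, and this $K$ increases radially to $0$. We do not treat coefficients that take both signs in every neighborhood of infinity.
\end{remark}

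Section \ref{S2} derives \eqref{ie} from \eqref{pde}. Theorem \ref{integral} is proved in Section \ref{S3}, Theorems \ref{main} and \ref{degenerate} in Section \ref{S4}, and Theorem \ref{example} in Section \ref{S5}. The appendix contains an iteration lemma and a regularity lemma.

\section{From the PDE to the integral equation}\label{S2}

When $|K|\ge c|x|^\alpha$ near infinity with $\alpha>-2\sigma$, and $K$ has one sign there, the representation \eqref{ie} is proved in \cite[Theorem 2.5]{XY}, following \cite{AGHW,Y}. We need it for coefficients that vanish along rays. Our argument uses rescaled test functions, as in \cite{MP}.

Recall that if $\varphi\in L^1(\R^n)$ has compact support, then outside that support
\begin{equation}\label{off}
(-\Delta)^\sigma\varphi(x)=c_\sigma\int\frac{\varphi(y)\,dy}{|x-y|^{n+2\sigma}},\qquad c_\sigma=\frac{4^\sigma\,\Gamma(\frac n2+\sigma)}{\pi^{n/2}\,\Gamma(-\sigma)} .
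\end{equation}
The constant $c_\sigma$ vanishes for $\sigma\in\mathbb N$ and has the sign $(-1)^{\lceil\sigma\rceil}$ otherwise. In particular, $|(-\Delta)^\sigma\varphi|\le C\omega$ for $\varphi\in C_c^\infty(\R^n)$.

\begin{lemma}\label{test}
Let $B$ be an open ball, $L>0$ and $\Lambda\ge0$. There exist $c,C>0$ and a function $\varphi\ge0$, with compact support independent of $\Lambda$, such that
\begin{equation}\label{testineq}
(-1)^{\lceil\sigma\rceil}(-\Delta)^\sigma\varphi\ge\Lambda\varphi+c\one_{B_L}-C\varphi\one_B\quad\text{in }\R^n .
\end{equation}
Here $\varphi\in C_c^\infty$ if $\sigma\notin\mathbb N$, and $\varphi\in C_c^{2\sigma}$ if $\sigma\in\mathbb N$. In both cases $\varphi$ and its dilates are admissible test functions in \eqref{pde}.
\end{lemma}

\begin{proof}
Suppose $\sigma\notin\mathbb N$. Take $0\le\varphi\in C_c^\infty$ positive exactly in $B$. By \eqref{off} and continuity, the left side of \eqref{testineq} is at least $c\omega$ on $\R^n\setminus B$. Hence it is at least $c\omega/2$ outside a compact subset of $B$. On that subset $\varphi$ has a positive lower bound, and \eqref{testineq} follows.

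Suppose $\sigma=m\in\mathbb N$ and $B=B_\delta(z)$. Fix $\rho>L+|z|+\delta$, and set $q=\rho^2-|x-z|^2$ and $\varphi=q_+^\ell$ with $\ell>2m$. As $\ell\to\infty$, uniformly in $B_\rho(z)$,
\[
\Delta^m\varphi=q^{\ell-2m}\big((2\ell|x-z|)^{2m}+O(\ell^{2m-1})\big).
\]
For large $\ell$ we get $\Delta^m\varphi\ge(\Lambda+1)\varphi$ outside $B$. Since $\varphi$ has a positive lower bound on $B_L\cup B$, \eqref{testineq} holds. Admissibility follows by mollification.
\end{proof}

\begin{proposition}\label{rep}
Under the assumptions of Theorem \ref{degenerate}, every solution of \eqref{pde} satisfies \eqref{ie}.
\end{proposition}

\begin{proof}
Put $f=Ku^\tau$. Its negative part $f_-$ is bounded and has compact support. For $R\ge\max\{1,R_0\}$ set
\[
M(R)=R^{-n}\int_{B_R}u,\qquad N(R)=R^{-n}\int_{\R^n}u(x)\,\omega(x/R)\,dx .
\]
Since $u\in\mathcal L_\sigma$, we have $N(R)\le CR^{2\sigma}$. Also $N(R)\le C\sum_{j\ge0}2^{-2\sigma j}M(2^jR)$. Thus, for $\beta<2\sigma$,
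\begin{equation}\label{MN}
M(R)=O(R^\beta)\quad\Longrightarrow\quad N(R)=O(R^\beta).
\end{equation}

\noindent\emph{Step 1. It suffices to show that $N(R)\to0$.}

Let $\zeta\in C_c^\infty(B_2)$ be radial and nonincreasing, with $\zeta=1$ on $B_1$. The function $(1-\zeta)\Phi$ is smooth with bounded derivatives. Hence $\kappa=(-\Delta)^\sigma((1-\zeta)\Phi)$ is bounded and continuous. Since $(-\Delta)^\sigma(\zeta\Phi)=\delta_0-\kappa$, formula \eqref{off} gives $|\kappa|\le C\omega$.

Put $\Phi_R=\zeta(\cdot/R)\Phi$ and $\kappa_R=R^{-n}\kappa(\cdot/R)$. Testing \eqref{pde} with $\Phi_R*\varphi$ for arbitrary $\varphi\in C_c^\infty$, we obtain an identity between continuous functions:
\begin{equation}\label{local}
u=\Phi_R*f+\kappa_R*u,\qquad\text{where }|\kappa_R*u|\le CN(R)\text{ in }B_R .
\end{equation}
If $N(R)\to0$, then \eqref{ie} follows by monotone convergence.

\smallskip
\noindent\emph{Step 2. The case (1).}

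Choose a ball $B$ on which $K\ge k_0>0$. By \eqref{H}, $K\ge k_0$ on $RB$. Take $\varphi$ from Lemma \ref{test} with $L=1$ and $\Lambda=0$, and test \eqref{pde} with $\varphi_R=\varphi(\cdot/R)$. Since $\lceil\sigma\rceil$ is odd,
\[
k_0\int_{RB}u^\tau\varphi_R+cR^{-2\sigma}\int_{B_R}u\le CR^{-2\sigma}\int_{RB}u\varphi_R+C .
\]
Young's inequality gives $CR^{-2\sigma}u\le k_0u^\tau+C'R^{-a-2\sigma}$. Therefore $M(R)\le CR^{-a}$, and $N(R)\to0$ by \eqref{MN}.

\smallskip
\noindent\emph{Step 3. The case (2).}

Fix $1<q<n/(n-2\sigma)$. Then fix $0<\alpha<1/\tau$ so small that $\alpha+(1-\tau\alpha)/q+\alpha/\varepsilon\le1$. Suppose that $N(R)=O(R^\beta)$ for some $\beta\in[0,2\sigma]$.

Testing \eqref{pde} with $\zeta(\cdot/(3R))$ gives $R^{-n}\int_{B_{3R}}|f|\le CR^{\beta-2\sigma}$. Since $\|\Phi_R\|_{L^q}=CR^{2\sigma-n+n/q}$, identity \eqref{local} then yields
\[
\Big(R^{-n}\int_{B_R}u^q\Big)^{1/q}\le CR^\beta .
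\]
By \eqref{H} and (2), $R^{-n}\int_{B_R\setminus B_{R_0}}K^{-\varepsilon}\le C$. Apply H\"older's inequality to $u=f^\alpha u^{1-\tau\alpha}K^{-\alpha}$ on $B_R\setminus B_{R_0}$. This gives
\[
M(R)\le CR^{-n}+CR^{\alpha(\beta-2\sigma)+\beta(1-\tau\alpha)}\le CR^{\beta-2\sigma\alpha}.
\]
By \eqref{MN}, $N(R)=O(R^{\beta-2\sigma\alpha})$. Starting from $\beta=2\sigma$, we reach a negative exponent in finitely many steps.
\end{proof}

\section{Liouville theorem for the integral equation}\label{S3}

In this section we prove Theorem \ref{integral}. If $K\le0$, then \eqref{ie} forces $u\equiv0$. Otherwise, we replace $u,K$ by $\lambda^au(\lambda\,\cdot),K(\lambda\,\cdot)$ with $\lambda$ large. We may then assume that $K\ge0$ outside $B_1$, and that $K(r\theta)\ge k_0>0$ for $r\ge1$ and $\theta$ in a nonempty open set $\Theta\subset\Sp$. Define
\[
W(t,\theta)=e^{at}u(e^t\theta),\qquad k(t,\theta)=K(e^t\theta),\qquad F=kW^\tau .
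\]
Then $k$ is nondecreasing in $t$, and $F\ge0$ for $t\ge0$. As $t\to-\infty$, we have $W=O(e^{at})$ and $F=O(e^{a\tau t})$. In particular $F_-$ is bounded.

We usually omit $\theta$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_1$ for the pairing and the $L^1$ norm on $\Sp$. Equation \eqref{ie} becomes
\begin{equation}\label{cyl}
W(t)=(J*F)(t):=\int_\R J(t-s)F(s)\,ds,
\end{equation}
where $J(t)$ is the integral operator on $\Sp$ with kernel
\[
C_{n,\sigma}\,(2\cosh t-2\,\theta\cdot\theta')^{-a}.
\]
This kernel is positive, symmetric in $\theta,\theta'$, even in $t$, and decreasing in $|t|$. It is at most $C(\sinh\frac{|t|}2)^{-2a}$. The function $J(t)1$ is a constant $j(t)$ on $\Sp$, and $j\in L^1(\R)$.

Using Stieltjes integrals in the first variable, set
\[
\cP(t)=\frac1{\tau+1}\int_{\Sp}\int_{-\infty}^tW^{\tau+1}\,dk\,d\theta .
\]
The function $\cP$ is finite, nonnegative and nondecreasing. Our goal is to show that $\cP\equiv0$.

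\begin{lemma}\label{tail}
There is $C>0$ such that, for all $t\in\R$ and $L>0$,
\begin{equation}\label{tails}
\int_t^{t+1}\|F(s)\|_1\,ds\le C,\qquad \int_{|t-s|\ge L}J(t-s)|F(s)|\,ds\le CL^{-2a}\quad\text{on }\Sp .
\end{equation}
In particular, $(J*F_-)(t)\le Ct^{-2a}$ for $t>0$.
\end{lemma}

\begin{proof}
Denote the first integral by $\mu$. It suffices to bound it for $t\ge0$. Since $J*F_-$ is bounded, \eqref{cyl} gives $W\ge c\mu-C$ on $[t,t+1]\times\Sp$. Hence $\mu\ge k_0|\Theta|(c\mu-C)_+^\tau$, which bounds $\mu$ because $\tau>1$. Summing over unit intervals, the second integral is at most
\[
C\sum_{i\ge0}\Big(\sinh\frac{L+i}2\Big)^{-2a}\le C\Big(\sinh\frac L2\Big)^{-2a}\le CL^{-2a}.\qedhere
\]
\end{proof}

By Lemma \ref{tail}, there are arbitrarily large $T>0$ with
\begin{equation}\label{goodT}
\|F(T)\|_1\le C .
\end{equation}
Fix such a $T$. \emph{All constants $C$ in the rest of this section are independent of $T$.} For $r\ge0$ put
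\[
F_1(r)=F(T-r),\qquad F_2(r)=F(T+r),
\]
and define $W_1,W_2,k_1$ in the same way. For functions on $[0,\infty)\times\Sp$, let
\begin{gather*}
\cS g(r)=\int_0^\infty J(r+s)g(s)\,ds,\qquad \cD g(r)=\int_0^\infty\big(J(r-s)-J(r+s)\big)g(s)\,ds,\\
A(g_1,g_2)=-\int_0^\infty\!\!\int_0^\infty\langle J'(r+s)g_1(r),g_2(s)\rangle\,dr\,ds .
\end{gather*}
All three kernels are nonnegative, and $A$ is symmetric. Since $-\int_0^\infty J'(r+s)\,dr=J(s)$, the integral $A(g_1,g_2)$ converges absolutely when $g_1$ is bounded and $g_2$ is integrable on a half-cylinder or equal to $F_2$. Finally, set
\[
\Psi_g=\cS(F_1+F_2)+\cD g .
\]
Then $\Psi_g(0)=W(T)$, and \eqref{cyl} says that
\begin{equation}\label{halves}
W_1=\Psi_{F_1},\qquad W_2=\Psi_{F_2}.
\end{equation}

Call $g$ \emph{admissible} if it is bounded and integrable on $[0,\infty)\times\Sp$, right-continuous in $r$, and its total variation in $r$ is an integrable function of $\theta$. By Lemma \ref{BV}, $F_1$ is admissible. The following is a Pohozaev identity on the half-cylinder.

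\begin{lemma}\label{poho}
For admissible $g$,
\[
I(g):=\int_{\Sp}\int_{(0,\infty)}\Psi_g\,(-dg)\,d\theta=\langle W(T),g(0)\rangle-A(g,F_1+F_2)+A(g,g).
\]
\end{lemma}

\begin{proof}
Extend $g$ by zero to $r<0$ and put $h=F_1+F_2-g$. Then $\Psi_g=\cS h+J*g$. The function $\cS h$ is continuous on $[0,\infty)$ and $C^1$ for $r>0$. Moreover $\int_0^\infty|(\cS h)'|\,dr\le\cS|h|(0)$, which is bounded on $\Sp$. Integration by parts gives
\[
\int_{\Sp}\int_{(0,\infty)}\cS h\,(-dg)\,d\theta=\langle\cS h(0),g(0)\rangle-A(g,h).
\]
Because $J$ is even and symmetric,
\[
\int_\R\langle (J*g)(r),\,g(r+\delta)-g(r-\delta)\rangle\,dr=0\qquad\text{for all }\delta>0 .
\]
Divide by $2\delta$ and let $\delta\to0$. As $J*g$ is bounded and continuous in $r$, we get $\int_{\Sp}\int_\R(J*g)\,dg\,d\theta=0$. The measure $dg$ has the atom $g(0)$ at $r=0$, so
\[
\int_{\Sp}\int_{(0,\infty)}(J*g)\,(-dg)\,d\theta=\langle(J*g)(0),g(0)\rangle .
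\]
Adding the two contributions proves the lemma.
\end{proof}

For continuous functions $v\ge0$ and $k_1$ of bounded variation, the chain rule gives
\begin{equation}\label{chain}
v\,d(k_1v^\tau)=\frac{\tau}{\tau+1}\,d(k_1v^{\tau+1})+\frac1{\tau+1}\,v^{\tau+1}\,dk_1 .
\end{equation}
By Lemma \ref{BV} we may take $v=W_1$ for almost every $\theta$. With \eqref{halves}, this yields
\begin{equation}\label{IF}
I(F_1)=\frac\tau{\tau+1}\langle W(T),F(T)\rangle+\cP(T).
\end{equation}

We now introduce the minorant. For $0\le r\le T/2$ set
\[
G(r,\theta)=\min_{|s|\le r}F(T+s,\theta).
\]
It is continuous, nonnegative and nonincreasing in $r$. By \eqref{goodT}, $\|G(r)\|_1\le C$. Where $G>0$ we have $k_1>0$, and we put $v=(G/k_1)^{1/\tau}$. Elsewhere we put $v=0$. Since $G\le F_1=k_1W_1^\tau$, we have $v\le W_1$. Thus
\[
E(r):=\langle v(r),G(r)\rangle
\]
is nonnegative and bounded on $[0,T/2]$, with a bound that may depend on $T$. Since $k(T+s)\ge k_1(r)$ for $|s|\le r$, we also have
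\begin{equation}\label{contact}
|s|\le r\ \text{ and }\ F(T+s,\theta)=G(r,\theta)>0\quad\Longrightarrow\quad W(T+s,\theta)\le v(r,\theta).
\end{equation}

\begin{lemma}\label{key}
For $0<L\le R\le T/2$,
\begin{equation}\label{hole}
\cP(T/2)+\frac\tau{\tau+1}E(R)\le\frac12E(R-L)+CL^{-2a},
\end{equation}
where $C$ is independent of $T$, $R$ and $L$.
\end{lemma}

\begin{proof}
The function $g=G\one_{[0,R)}$ is admissible, and $g(0)=F(T)$. Moreover
\begin{equation}\label{order}
0\le F_2-g\le F_2,\qquad F_1-g\ge-(F_1)_- .
\end{equation}

\noindent\emph{Step 1. A lower bound for $I(g)$.}

Lemma \ref{poho}, applied to $g$ and to $F_1$, gives
\[
I(g)-I(F_1)=A(F_1-g,F_2-g)\ge-A\big((F_1)_-,F_2\big).
\]
The function $(F_1)_-$ is bounded independently of $T$ and vanishes for $r\le T$. By \eqref{tails} with $t=0$,
\[
A\big((F_1)_-,F_2\big)\le C\int_0^\infty\langle1,J(T+s)F(T+s)\rangle\,ds\le CT^{-2a}.
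\]
Hence
\begin{equation}\label{lower}
I(g)\ge I(F_1)-CT^{-2a}.
\end{equation}

\noindent\emph{Step 2. An upper bound for $I(g)$.}

Let $0\le r\le R$ and $i=1,2$. By \eqref{halves}, \eqref{order} and Lemma \ref{tail},
\[
W_i(r)-\Psi_g(r)=\cD(F_i-g)(r)\ge-(J*F_-)(T-r)\ge-CT^{-2a}.
\]
Fix $\theta$. If $G(r)<\min\{F_1(r),F_2(r)\}$, then $G$ is constant near $r$. So at each point of the support of $dG$, we have $G=F_i$ for some $i$. Also, $dG$ gives no mass to $\{G=0\}$. Therefore \eqref{contact} implies
\[
\Psi_g\le v+CT^{-2a}\qquad(-dG)\text{-almost everywhere on }(0,R).
\]
On compact subintervals of $\{G>0\}$, the function $v$ is continuous and of bounded variation, and $G=k_1v^\tau$. At the first zero of $G$, if there is one, $vG\le W_1G$ tends to $0$. Using \eqref{chain}, $v\le W_1$ and $-dk_1\ge0$, we get
\[
\int_0^Rv\,(-dG)\le\frac\tau{\tau+1}\big(W(T)F(T)-v(R)G(R)\big)+\frac1{\tau+1}\int_0^RW_1^{\tau+1}\,(-dk_1).
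\]
Integrate over $\Sp$, use \eqref{goodT}, and add the contribution of the jump of $g$ at $R$. The result is
\[
I(g)\le\frac\tau{\tau+1}\big(\langle W(T),F(T)\rangle-E(R)\big)+\cP(T)-\cP(T-R)+\langle\Psi_g(R),G(R)\rangle+CT^{-2a}.
\]
Combining this with \eqref{IF} and \eqref{lower}, we find that the terms at $T$ cancel:
\begin{equation}\label{almost}
\cP(T-R)+\frac\tau{\tau+1}E(R)\le\langle\Psi_g(R),G(R)\rangle+CT^{-2a}.
\end{equation}

\noindent\emph{Step 3. The contribution of the jump.}

Put $J_L=\int_0^LJ(s)\,ds$. We have
\[
\Psi_g(R)\le\cS(|F_1|+|F_2|)(R)+\int_0^RJ(s)G(R-s)\,ds .
\]
By \eqref{tails} with $t=T\pm R$, the first term is at most $CR^{-2a}$. Since $G(R-s)\le F(T+R-s)$, the part $s\ge L$ of the last integral is at most $CL^{-2a}$. The part $s<L$ is at most $J_LG(R-L)$. By the symmetry of $J_L$ and the bound $\|G(R)\|_1\le C$,
\begin{equation}\label{jump}
\langle\Psi_g(R),G(R)\rangle\le\langle G(R-L),J_LG(R)\rangle+CL^{-2a}.
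\end{equation}
If $|s|\le R-L$, then $F\ge G(R)$ on $[T+s-L,\,T+s+L]$. So \eqref{cyl} and Lemma \ref{tail} give
\[
W(T+s)\ge2J_LG(R)-CT^{-2a}\quad\text{on }\Sp .
\]
For each $\theta$ with $G(R-L,\theta)>0$, choose $s$ attaining the minimum that defines $G(R-L,\theta)$. Then \eqref{contact} shows that $2J_LG(R)\le v(R-L)+CT^{-2a}$ at $\theta$. Hence
\[
\langle G(R-L),J_LG(R)\rangle\le\tfrac12E(R-L)+CT^{-2a}.
\]
Insert this in \eqref{jump} and then in \eqref{almost}. Since $L\le T$ and $\cP(T-R)\ge\cP(T/2)$, we obtain \eqref{hole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Put $\vartheta=\frac{\tau+1}{2\tau}=\frac n{n+2\sigma}<1$ and $Z(r)=E(T/2-r)$. By \eqref{hole},
\[
Z(r)\le\vartheta Z(r')+C(r'-r)^{-2a}-2\vartheta\,\cP(T/2),\qquad0\le r<r'\le T/2 .
\]
Lemma \ref{iter} gives
\[
0\le Z(0)\le CT^{-2a}-\frac{2\vartheta}{1-\vartheta}\,\cP(T/2).
\]
Let $T\to\infty$ along values satisfying \eqref{goodT}. As $\cP$ is nonnegative and nondecreasing, $\cP\equiv0$.

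Suppose that $W>0$ on $[t_1,t_2]\times\{\theta\}$. The same is true for all $\theta'$ near $\theta$. Thus $k(t_1,\theta')=k(t_2,\theta')$ for almost all such $\theta'$, and by continuity for $\theta'=\theta$.
\end{proof}

\section{Liouville theorems for $Q$-curvature monotone along rays}\label{S4}

\begin{proof}[Proof of Theorems \ref{main} and \ref{degenerate}]
Theorem \ref{main} is a special case of Theorem \ref{degenerate}(2), so it suffices to prove Theorem \ref{degenerate}. Let $u$ be a solution of \eqref{pde}. By Proposition \ref{rep} it satisfies \eqref{ie}, and Theorem \ref{integral} applies.

If $u>0$, then $K$ is constant on every ray. By continuity $K\equiv K(0)$, contrary to \eqref{H}. So there is no positive solution.

If $K\ge0$ and $u\not\equiv0$, then \eqref{ie} shows that $u>0$, which we have just excluded.

Finally, let $K\in C^1$. By \eqref{H}, $x\cdot\nabla K>0$ in some ball $B$, and Theorem \ref{integral} gives $u=0$ in $B$. Fix $L>0$ and take $\varphi$ from Lemma \ref{test}, with $\Lambda$ the maximum of $|K|u^{\tau-1}$ on the support of $\varphi$. Then
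\[
\Lambda\int u\varphi\ge(-1)^{\lceil\sigma\rceil}\int u(-\Delta)^\sigma\varphi\ge\Lambda\int u\varphi+c\int_{B_L}u .
\]
Thus $u=0$ in $B_L$ for every $L$.
\end{proof}

\section{Positive solutions for $Q$-curvature vanishing on a half-space}\label{S5}

\begin{proof}[Proof of Theorem \ref{example}]
Set
\[
m=\lceil\sigma\rceil-1,\qquad s=\sigma-m\in(0,1],\qquad\gamma=\sigma+m<2\sigma .
\]
By assumption $m$ is odd. Let $\eta\in C^\infty(\R)$ be nondecreasing, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[\varepsilon,\infty)$. The small number $\varepsilon>0$ is fixed below. Then $\rho(y)=e^{-y}\eta(y)$ is a Schwartz function. Define
\[
U(y)=\frac1{\Gamma(\gamma+1)}\int_0^\infty z^\gamma\rho(y+z)\,dz,\qquad f(y)=\frac1{\Gamma(1-s)}\int_0^\infty z^{-s}\rho(y-z)\,dz,
\]
with the convention that $f=\rho$ if $s=1$. Both functions are smooth, and $0<U\le C(1+|y|)^\gamma$. Hence $U\in\mathcal L_\sigma(\R)$.

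\smallskip
\noindent\emph{Step 1. $(-\partial_y^2)^\sigma U=f$ on $\R$.}

Let $U_\delta$ be defined like $U$, with the extra factor $e^{-\delta z}$ in the integral. Then $U_\delta\uparrow U$ as $\delta\downarrow0$. With $\widehat\rho(\xi)=\int e^{-iy\xi}\rho\,dy$, we have $\widehat{U_\delta}=(\delta-i\xi)^{-\gamma-1}\widehat\rho$.

The multiplier $|\xi|^{2\sigma}(\delta-i\xi)^{-\gamma-1}$ is bounded in modulus by the locally integrable function $|\xi|^{s-1}$. Since $\gamma+1=s+2m+1$, it converges for $\xi\neq0$ to
\[
(-1)^{m+1}(i\xi)^{s-1}=(i\xi)^{s-1}.
\]
As $\widehat f=(i\xi)^{s-1}\widehat\rho$, the claim follows by dominated convergence in the weak formulation.

\smallskip
\noindent\emph{Step 2. $K_0:=f/U^\tau$ is nondecreasing.}

The function $K_0$ is smooth and nonnegative. It vanishes for $y\le0$ and is positive for $y\ge\varepsilon$. Since $\eta$ is nondecreasing, so is $e^yf(y)$. Write $U=e^{-y}h$, where
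\[
h(y)=\frac1{\Gamma(\gamma+1)}\int_0^\infty z^\gamma e^{-z}\eta(y+z)\,dz .
\]
For $y\ge0$ and $\varepsilon$ small enough,
\[
\frac{h'(y)}{h(y)}\le\frac{\varepsilon^\gamma}{\int_\varepsilon^\infty z^\gamma e^{-z}\,dz}\le\frac{\tau-1}\tau .
\]
Thus $K_0=(e^yf)\cdot(e^{(\tau-1)y}h^{-\tau})$ is a product of nonnegative nondecreasing functions on $[0,\infty)$.

\smallskip
\noindent\emph{Step 3. Passage to $\R^n$.}

Write $x=(x_1,x')$, and put $u(x)=U(x_1)$ and $K(x)=K_0(x_1)$. By Step 2, $K$ satisfies \eqref{H}. Since $\gamma<2\sigma$, we have $u\in\mathcal L_\sigma(\R^n)$. For $\varphi\in C_c^\infty(\R^n)$, the Fourier transform gives
\[
\int_{\R^{n-1}}(-\Delta)^\sigma\varphi\,dx'=(-\partial_{x_1}^2)^\sigma\int_{\R^{n-1}}\varphi\,dx' .
\]
By Step 1, $u$ is a positive solution of \eqref{pde}.
\end{proof}

\appendix
\section{Two auxiliary lemmas}

The first lemma is the iteration lemma of Giaquinta--Giusti \cite{GG}. We include the proof because we need a constant $b$ of either sign.

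\begin{lemma}\label{iter}
Let $0<\vartheta<1$, $\beta>0$, $D\ge0$ and $b\in\R$. Suppose that $Z$ is bounded on $[0,d]$ and
\[
Z(r)\le\vartheta Z(r')+D(r'-r)^{-\beta}+b\qquad\text{for }0\le r<r'\le d .
\]
Then $Z(0)\le C(\vartheta,\beta)Dd^{-\beta}+b/(1-\vartheta)$.
\end{lemma}

\begin{proof}
Choose $\mu\in(0,1)$ with $\vartheta\mu^{-\beta}<1$, and let $r_i=d(1-\mu^i)$. Iterating gives
\[
Z(0)\le\vartheta^\ell Z(r_\ell)+\sum_{i<\ell}\vartheta^i\Big(D\big(d(1-\mu)\mu^i\big)^{-\beta}+b\Big).
\]
Now let $\ell\to\infty$.
\end{proof}

\begin{lemma}\label{BV}
In the setting of Section \ref{S3}, for every $T$ the total variations of $W(\cdot,\theta)$ and $F(\cdot,\theta)$ on $(-\infty,T]$ are integrable functions of $\theta$.
\end{lemma}

\begin{proof}
Here constants may depend on $T$. For $0<h<1$ write $\delta_hW=W(\cdot+h)-W$, and set
\[
Z(r)=\int_{-\infty}^{T+r}\|\delta_hW(t)\|_1\,dt,\qquad0\le r\le1 .
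\]
This function is bounded. Since $k$ and $W$ are bounded on $(-\infty,T+2]\times\Sp$ and $k$ is monotone,
\begin{equation}\label{diff}
|\delta_hF|\le C_1\big(|\delta_hW|+\delta_hk\big)\ \text{ for }t\le T+1,\qquad\int_{-\infty}^{T+1}\delta_hk\,dt\le Ch .
\end{equation}
Choose $d\in(0,1]$ with $C_1\int_{-d}^dj(t)\,dt\le\frac12$. Let $\chi\in C_c^\infty(-1,1)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. For $0<L\le d$ split $J=J^0+J^1$, where $J^0(t)=\chi(t/L)J(t)$.

The kernel of $\partial_tJ^1(t)$ is bounded in modulus by $CL^{-2a-1}e^{-a|t|}$. Also $\int_\R e^{-as}\|F(s)\|_1\,ds<\infty$, by Lemma \ref{tail} and the decay of $F$ at $-\infty$. Hence
\[
|\partial_t(J^1*F)|\le CL^{-2a-1}e^{at}.
\]
Using \eqref{diff} in $\delta_hW=J^0*\delta_hF+\delta_h(J^1*F)$, we obtain
\[
Z(r)\le\tfrac12Z(r+L)+ChL^{-2a-1}\qquad\text{for }0\le r<r+L\le d .
\]
Lemma \ref{iter} gives $Z(0)\le Ch$, with $C$ independent of $h$.

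The variation of a continuous function $w$ on $(-\infty,T]$ is at most $\liminf_{h\to0}h^{-1}\int_{-\infty}^T|\delta_hw|\,dt$. Fatou's lemma therefore proves the claim for $W$. The claim for $F$ follows from \eqref{diff}.
\end{proof}

\end{document}
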